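\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\allowdisplaybreaks
\title[Optimal subelliptic estimates in domains]{Optimal subelliptic estimates for kinetic Fokker-Planck equations with reflection boundary conditions}
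\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal exponents in the global subelliptic estimates for the Kramers-Fokker-Planck operator in a bounded smooth domain. For specular reflection and for a broad class of dissipative walls, which includes Maxwell conditions, the resolvent decays like $|\lambda|^{-1/2}$ along the imaginary axis, as it does without boundary. In contrast, the gain of $2/3$ of a derivative in $x$ is lost. We prove that the gain is $1/2$ for specular reflection and $1/3$ in the class of dissipative walls. All three exponents are optimal in every bounded smooth domain of dimension at least two. The previously known exponents, due to Nier, were $1/4$, $1/3$, and any number below $1/18$, respectively.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the global regularity of solutions $u$ to
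\begin{align}\label{eq:PDE}
(K-i\lambda)u=F\quad\text{in }\Omega\times\R^n,\qquad K:=v\cdot\nabla_x+E(x)\cdot\nabla_v-\Delta_v+\tfrac14|v|^2,
\end{align}
where $\Omega\subset\R^n$ is a bounded smooth domain, $E\in L^\infty(\Omega;\R^n)$, and $\lambda\in\R$. The operator $K$ is known as the Kramers-Fokker-Planck operator. When $E$ is a gradient, $K-\frac n2$ arises from the kinetic Fokker-Planck equation by conjugating with the square root of the Gibbs density, and $\lambda$ is the frequency in time. Estimates for \eqref{eq:PDE} that are global in $v$ and uniform in $\lambda$ are the basis of the spectral theory of $K$ and of the study of its semigroup (see \cite{HeNi04,HeNi05}).

Let $\|\cdot\|$ be the $L^2$ norm in $(x,v)$, and let $H^s$ be the space of functions with $s$ derivatives in $x$ and values in $L^2_v$. On compact manifolds without boundary, Lebeau \cite{Leb07} proved the maximal estimate
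\begin{align}\label{eq:Lebeau}
\jap{\lambda}^{1/2}\|u\|+\|u\|_{H^{2/3}}+\|\Delta_vu\|+\||v|^2u\|\le C\|(K-i\lambda)u\|.
\end{align}

In a domain, the equation needs a boundary condition. Let $n_x$ be the outer unit normal at $x\in\partial\Omega$, and set
\begin{align*}
\gamma=\partial\Omega\times\R^n,\qquad \gamma_\pm=\{(x,v)\in\gamma:\pm n_x\cdot v>0\},\qquad\gamma_0=\{(x,v)\in\gamma:n_x\cdot v=0\}.
\end{align*}
We equip $\gamma$ with the measure $d\mu=|n_x\cdot v|\,dS\,dv$ and write $u_\pm$ for the trace of $u$ on $\gamma_\pm$. A wall is described by a linear operator $\cB$ through
\begin{align}\label{eq:bdry}
u_-=\cB u_+.
\end{align}
The basic example is the specular reflection $\cR h(x,v)=h(x,v-2(n_x\cdot v)n_x)$.

The subelliptic theory of \eqref{eq:PDE}--\eqref{eq:bdry} was developed by Nier in the memoir \cite{Nie18}. For scalar equations, his results cover two cases:
\begin{itemize}
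\item $\cB=\pm\cR$: the source term controls $\jap{\lambda}^{1/4}\|u\|+\|u\|_{H^{1/3}}$.
\item $\cB$ is a strict contraction that preserves the speed $|v|$: the source term controls $\jap{\lambda}^{1/4}\|u\|+\|u\|_{H^{s}}$ for $s<\frac1{18}$.
\end{itemize}
All these exponents are smaller than those in \eqref{eq:Lebeau}, and to the best of our knowledge the optimal ones have remained unknown. The H\"older regularity near the grazing set $\gamma_0$ is by now well understood \cite{HJV14,Sil22,RoWe25,KiWe26a,KiWe26}. Those results do not decide the matter, since they do not track the sharp dependence on $v$ and $\lambda$. The purpose of this article is to answer the following question:
\begin{center}
Which part of the estimate \eqref{eq:Lebeau} survives in the presence of a curved wall?
\end{center}

\subsection{Dissipative walls}

We set
\begin{align*}
\|u\|_{\cH^1}^2=\|\nabla_vu\|^2+\tfrac14\||v|u\|^2,\qquad [h]_{\gamma}^2=\int_\gamma|h|^2\,\frac{(n_x\cdot v)^2}{\jap{v}^{2}}\,dS\,dv,
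\end{align*}
and we denote the norms of $L^2(\gamma,d\mu)$ and $L^2(\gamma_\pm,d\mu)$ by $\|\cdot\|_\gamma$ and $\|\cdot\|_{\gamma_\pm}$.

\begin{definition}\label{def:diss}
A linear contraction $\cB:L^2(\gamma_+)\to L^2(\gamma_-)$ is \emph{dissipative} if there are $\theta<1$ and $C_0\ge0$ such that
\begin{align}\label{eq:diss}
\|\omega\cB h\|_{\gamma_-}\le\theta\|\omega h\|_{\gamma_+}+C_0[h]_{\gamma_+}
\end{align}
for all $h\in L^2(\gamma_+)$ and all weights $\omega=\min\{\jap v,R\}$ with $R\ge1$.
\end{definition}

Every strict contraction that commutes with functions of $|v|$ is dissipative, with $C_0=0$. This covers the absorbing wall $\cB=0$ and the second case of \cite{Nie18}. Another example is the Maxwell condition
\begin{align}\label{eq:Maxwell}
\cB=\alpha(x)\cR+(1-\alpha(x))\cN,\qquad \cN h(x,v)=\frac{e^{-|v|^2/4}}{(2\pi)^{(n-1)/2}}\int_{\R^n}h(x,w)e^{-|w|^2/4}(n_x\cdot w)_+\,dw,
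\end{align}
for any measurable $\alpha:\partial\Omega\to[0,\theta]$. Indeed, the Cauchy-Schwarz inequality shows that $\cN$ is a contraction at each $x$, and that $\|\jap v\cN h\|_{\gamma_-}\le C[h]_{\gamma_+}$.

Our first main result reads as follows. Weak solutions are introduced in Definition \ref{def:weak}.

\begin{theorem}\label{thm:diss}
Let $\cB$ be dissipative. Then, for every $\lambda\in\R$ and $F\in L^2(\Omega\times\R^n)$, there is a unique weak solution $u$ to \eqref{eq:PDE}, \eqref{eq:bdry}, and
\begin{align*}
\jap\lambda^{1/2}\|u\|+\jap\lambda^{1/4}\big(\|u\|_{\cH^1}+\|u\|_\gamma\big)+\|\jap vu\|_{\cH^1}+\|u\|_{H^{1/3}}\le C\|F\|,
\end{align*}
where $C$ depends only on $n,\Omega,\|E\|_{L^\infty},\theta$, and $C_0$.
\end{theorem}

\subsection{Specular and partial specular reflection}

For specular walls, and for walls that reflect a fixed fraction of the particles and absorb the rest, solutions are more regular.

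\begin{theorem}\label{thm:spec}
Let $\cB=\alpha\cR$ for a constant $\alpha\in[-1,1]$. Then, for every $\lambda\in\R$ and $F\in L^2(\Omega\times\R^n)$, there is a unique weak solution $u$ to \eqref{eq:PDE}, \eqref{eq:bdry}, and
\begin{align}
\jap\lambda^{1/2}\|u\|+\|\jap vu\|_{\cH^1}+\|u\|_{H^{1/2}}&\le C\|F\|,\label{eq:spec1}\\
\|\jap v^{-1}D^2_vu\|+\|\jap v^{-1}u\|_{H^{2/3}}&\le C\|F\|,\label{eq:spec2}
\end{align}
where $C$ depends only on $n,\Omega,\|E\|_{L^\infty}$, and $\alpha$.
\end{theorem}

Estimate \eqref{eq:spec2} says that \eqref{eq:Lebeau} remains true up to the wall for bounded velocities. For $\alpha=1$, second derivative estimates with a loss of velocity weights were proved by mirror extension in \cite{DGY22}. For prescribed in-flow in one dimension, the bound $\partial_{vv}u\in L^2$ goes back to Pagani (see \cite{DMR22} and the references therein).

In both theorems the resolvent of $K$ is compact, because $H^{1/3}\cap\cH^1$ embeds compactly into $L^2$. Moreover, by accretivity and a Neumann series, the spectrum lies in a region $\{\Re z\ge c\jap{\Im z}^{1/2}\}$, as it does without boundary.

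\subsection{Optimality}

Our last result shows that the losses in comparison with \eqref{eq:Lebeau} are real.

\begin{theorem}\label{thm:sharp}
Let $n\ge2$, let $\Omega\subset\R^n$ be any bounded smooth domain, and let $E\in L^\infty(\Omega;\R^n)$.
\begin{itemize}
\item[(i)] For every $\cB$, the exponent in $\jap\lambda^{1/2}\|u\|$ cannot be increased. The exponent $2/3$ in \eqref{eq:spec2} cannot be increased, even if $\jap v^{-1}$ is replaced by another power of $\jap v$.
\item[(ii)] For $\cB=\cR$ and $s>\frac12$, there is no constant $C$ such that $\|u\|_{H^s}\le C\|Ku\|$ for all $u\in C_c^\infty(\overline\Omega\times\R^n)$ satisfying \eqref{eq:bdry}. In particular, \eqref{eq:Lebeau} fails.
\item[(iii)] There are a continuous function $\alpha:\partial\Omega\to(0,1)$ and a function $u$ with $Ku\in L^2$, such that $u$ is a weak solution both for $\cB=\alpha(x)\cR$ and for the Maxwell condition \eqref{eq:Maxwell}, but $u\notin H^s$ for any $s>\frac13$.
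\end{itemize}
\end{theorem}

Thus, the optimal exponents are $(\frac12,\frac12)$ for specular reflection and $(\frac12,\frac13)$ for the class of dissipative walls. Particular walls may do better than their class. For a constant $\alpha\in[-1,1)$, our results place the best exponent $s$ in $\|u\|_{H^s}\le C\|Ku\|$ in the interval $[\frac12,\frac23]$, and we do not determine it. We also restrict ourselves to scalar equations in Euclidean domains, while \cite{Nie18} allows vector bundles over Riemannian manifolds.

\subsection{Strategy of the proof}

Our starting point is the approach of Kim and Weidner \cite{KiWe26} to the H\"older regularity for Maxwell conditions. They observed that, although a partially reflecting wall cannot be removed by mirror extension, it makes up for this by a boundary flux with a favorable sign. A weighted mirror extension remains available away from $\gamma_0$ \cite[Lemma 5.5]{KiWe26}. Once the trace is under control, the wall acts as a source term, and regularity is transferred from $v$ to $x$ regardless of the boundary condition \cite[Section 3]{KiWe26}. We carry this scheme over to the $L^2$ theory, where each step has to be performed without any loss.

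\subsubsection{Maximal regularity}
Consider the half-space $\{x_n>0\}$ and let $\varrho=(x_n^{2/3}+v_n^2)^{1/2}$. If $u_-=\alpha\cR u_+$ and $\alpha\ne0$, then multiplication by a suitable function of $v_n/x_n^{1/3}$ turns $u$ into a function that satisfies the specular condition. This creates errors of size $\varrho^{-2}|u|+\varrho^{-1}|\nabla_vu|$, which are critical for the scaling. We use the sign of the flux for $|\alpha|<1$ to prove a Hardy inequality that controls exactly these errors (Lemma \ref{lem:hardy}). It is the $L^2$ counterpart of the oscillation decay in \cite[Lemma 4.5]{KiWe26}. The case $\alpha=0$ follows from the case $|\alpha|=\frac12$ by analyticity in $\alpha$.

\subsubsection{Regularity in $x$}
The curvature of the wall acts as a force of size $|v|^2$, which costs one power of $\jap v$ in \eqref{eq:spec2}. On the other hand, $\nabla_vu$ gains one power of $\jap v$. These two effects balance in $H^{1/2}$, and the balance is attained by particles that glide along a convex part of the wall at high speed. For general dissipative walls we treat the trace as an in-flow datum. A duality argument based on \eqref{eq:spec2} then gives the exponent $\frac13$ (Proposition \ref{prop:third}). For comparison, \cite[Proposition 3.3]{KiWe26} gives every exponent below $\frac14$ in the half-space, under a weaker assumption on the trace.

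\subsubsection{Decay in $\lambda$}
Dilations in $v$ preserve $\gamma_\pm$ and rescale the frequency $\lambda$. Hence $u(x,v)$ and $u(x,av)$ are almost orthogonal when $|\lambda|(a-1)$ is large, while they are close when $a-1$ is small. Comparing these two facts gives the factor $\jap\lambda^{1/2}$.

\subsection{Outline}
Section \ref{sec:prelim} collects facts about traces and weak solutions. In Section \ref{sec:resolvent} we prove the energy and resolvent estimates, and in Section \ref{sec:half} we establish maximal regularity in the half-space. Theorems \ref{thm:diss} and \ref{thm:spec} are proved in Section \ref{sec:main}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

In this section, we fix the notation, justify the integrations by parts that we need, and solve the in-flow problem.

\begin{itemize}
\item Functions are complex valued. The inner product $(\cdot,\cdot)$ of $L^2$ is linear in its first entry, and we use the same symbol for duality pairings. We write $\jap v=(1+|v|^2)^{1/2}$.
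\item We set $T=v\cdot\nabla_x$ and $K^*=-T-E\cdot\nabla_v-\Delta_v+\frac14|v|^2$. The map $v\mapsto-v$ exchanges $K$ with $K^*$, and $\gamma_+$ with $\gamma_-$.
\item $\cH^1$ is the space of functions with $\|u\|_{\cH^1}<\infty$, and $\cH^{-1}$ is its dual. The uncertainty principle gives $\|\jap vu\|\le C\|u\|_{\cH^1}$.
\item $\cY=\{u\in\cH^1:Tu\in\cH^{-1}\}$, with the graph norm. If $u\in\cH^1$ and $Ku\in\cH^{-1}$, then $u\in\cY$.
\item For $s\in(0,1)$,
\[
\|u\|_{H^s}^2=\|u\|^2+\iint_{\Omega\times\Omega}\frac{\|u(x,\cdot)-u(x',\cdot)\|_{L^2(\R^n)}^2}{|x-x'|^{n+2s}}\,dx\,dx'.
\]
\item $N$ is a smooth vector field on $\overline\Omega$ with $N(x)=n_x$ on $\partial\Omega$, and $\psi_0(x,v)=\jap v^{-2}N(x)\cdot v$.
\end{itemize}

Part (i) of the next lemma is well known (see \cite{AAMN24,Sil22}). For parts (ii) and (iii) we follow \cite[Lemmas 4.2 and 4.3]{KiWe26} and renormalize with convex functions of linear growth, so that the trace need not be square integrable a priori.

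\begin{lemma}\label{lem:green}
Let $u\in\cY$.
\begin{itemize}
\item[(i)] The space $C_c^\infty(\overline\Omega\times\R^n)$ is dense in $\cY$, and $u$ has a trace on $\gamma$ with
\begin{align}\label{eq:trace}
[u]_\gamma^2=2\Re(Tu,\psi_0u)+\int|u|^2T\psi_0\le C\|u\|_\cY^2.
\end{align}
For every $\varphi\in C_c^\infty(\overline\Omega\times\R^n)$ we have
\begin{align}\label{eq:parts}
(Tu,\varphi)+(u,T\varphi)=\int_\gamma u\overline\varphi\,(n_x\cdot v)\,dS\,dv.
\end{align}
\item[(ii)] Assume that $\|u\|_{\gamma_-}<\infty$, or that $u_-=\alpha\cR u_+$ for some $\alpha\in\C$ with $|\alpha|<1$. Then $\|u\|_\gamma<\infty$, and for every real, bounded, Lipschitz function $\psi$,
\begin{align}\label{eq:green}
2\Re(Tu,\psi u)+\int|u|^2T\psi=\int_\gamma|u|^2\psi\,(n_x\cdot v)\,dS\,dv.
\end{align}
\item[(iii)] If $u_-=\pm\cR u_+$ and $\psi=\psi(|v|)$ is real, bounded, and Lipschitz, then $\Re(Tu,\psi u)=0$.
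\end{itemize}
The same holds in the half-space for functions with bounded support in $x$.
\end{lemma}

By polarization, \eqref{eq:parts} extends to $\varphi\in\cY$ if both $u$ and $\varphi$ have traces in $L^2(\gamma)$. It also holds, with right-hand side zero, if $u$ and $\varphi$ satisfy the condition in (iii) with the same sign.

\begin{proof}
To prove density, we cut off in $v$ and use a partition of unity in $x$. We then translate each piece inwards in $x$ and mollify it in $x$. The last two operations commute with $T$. Now $\nabla_xu\in L^2$, so the commutator of $T$ with a mollification in $v$ tends to zero in $L^2$. This proves density. For smooth functions, \eqref{eq:trace} and \eqref{eq:parts} follow from the divergence theorem, and they extend to $\cY$ by continuity.

For $M\ge1$ and $z\in\C$, let
\[
\Phi_M(z)=2M^2\Big(\sqrt{1+|z|^2/M^2}-1\Big),\qquad\beta_M(z)=\frac{z}{\sqrt{1+|z|^2/M^2}}.
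\]
The function $\Phi_M$ is radial, convex, and Lipschitz, and it increases to $|z|^2$ as $M\to\infty$. The function $\beta_M$ is smooth and $1$-Lipschitz. If $\psi$ is Lipschitz with compact support, then
\begin{align}\label{eq:renorm}
2\Re(Tu,\psi\beta_M(u))+\int\Phi_M(u)T\psi=\int_\gamma\Phi_M(u)\psi\,(n_x\cdot v)\,dS\,dv.
\end{align}
Indeed, this is clear for smooth $u$. It extends to $\cY$ because $u\mapsto\beta_M(u)$ is continuous in $\cH^1$, and because the traces converge in $L^1_{\rm loc}(d\mu)$ by \eqref{eq:trace}.

Take $\psi=\chi_R:=\chi(|v|/R)$ for a standard cutoff $\chi$. Then the left-hand side of \eqref{eq:renorm} is at most $C\|u\|_\cY^2$, uniformly in $M,R\ge1$. If $\|u\|_{\gamma_-}<\infty$, then letting $M,R\to\infty$ gives $\|u\|_{\gamma_+}<\infty$. If $u_-=\alpha\cR u_+$, then convexity gives $\Phi_M(\alpha z)\le|\alpha|\Phi_M(z)$. So the right-hand side is at least $(1-|\alpha|)\int_{\gamma_+}\Phi_M(u)\chi_R\,d\mu$, and we conclude in the same way. Now \eqref{eq:green} follows by applying \eqref{eq:renorm} to $\chi_R\psi$ and using dominated convergence. In case (iii), the right-hand side of \eqref{eq:renorm} for $\chi_R\psi$ vanishes by symmetry, and we pass to the same limit.
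\end{proof}

\begin{definition}\label{def:weak}
A \emph{weak solution} to \eqref{eq:PDE}, \eqref{eq:bdry} is a function $u\in\cY$ that solves \eqref{eq:PDE} in the sense of distributions and whose trace satisfies \eqref{eq:bdry}. If $\cB$ is dissipative, this includes the requirement $u_+\in L^2(\gamma_+)$.
\end{definition}

\begin{lemma}\label{lem:inflow}
For $\lambda\in\R$, $F\in L^2$, and $g\in L^2(\gamma_-)$, there is a unique $u\in\cY$ with $(K-i\lambda)u=F$ and $u_-=g$. It satisfies
\begin{align}\label{eq:inflow}
2\|u\|_{\cH^1}^2+\|u\|_{\gamma_+}^2=\|g\|_{\gamma_-}^2+2\Re(F,u).
\end{align}
\end{lemma}

\begin{proof}
If $\varphi\in C_c^\infty(\overline\Omega\times\R^n)$ vanishes on $\gamma_+$, then
\[
\Re(\varphi,(K^*+i\lambda)\varphi)=\|\varphi\|_{\cH^1}^2+\tfrac12\|\varphi\|_{\gamma_-}^2.
\]
By Lions' form of the Lax-Milgram theorem \cite[Chapter III]{Lio61}, there is $u\in\cH^1$ such that $(u,(K^*+i\lambda)\varphi)=(F,\varphi)+\int_{\gamma_-}g\overline\varphi\,d\mu$ for all such $\varphi$. Then $u$ solves the equation, so $u\in\cY$, and $u_-=g$ by \eqref{eq:parts}. Identity \eqref{eq:inflow} follows from \eqref{eq:green} with $\psi=1$, and it implies uniqueness.
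\end{proof}

\section{Energy and resolvent estimates}\label{sec:resolvent}

In this section, we prove all the estimates that involve no derivatives in $x$. The main result is the following.

\begin{proposition}\label{prop:resolvent}
Let $\cB$ be dissipative or $\cB=\pm\cR$. For every $\lambda\in\R$ and $F\in L^2$ there is a unique weak solution $u$ to \eqref{eq:PDE}, \eqref{eq:bdry}, and
\begin{align*}
\jap\lambda^{1/2}\|u\|+\jap\lambda^{1/4}\|u\|_{\cH^1}+\|\jap vu\|_{\cH^1}\le C\|F\|.
\end{align*}
If $\cB$ is dissipative, then also $\jap\lambda^{1/4}\|u\|_\gamma+\|\jap vu\|_\gamma\le C\|F\|$.
\end{proposition}

We begin with the energy estimates.

\begin{lemma}\label{lem:energy}
Let $\cB$ be as above and let $u$ be a weak solution. Then
\begin{align}\label{eq:energy}
\|u\|_{\cH^1}^2\le\|F\|\|u\|,\qquad\|\jap vu\|_{\cH^1}\le C\|F\|.
\end{align}
If $\cB$ is dissipative, then also
\begin{align}\label{eq:energy-trace}
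\|u\|_\gamma^2\le C\|F\|\|u\|,\qquad\|\jap vu\|_\gamma\le C\|F\|.
\end{align}
\end{lemma}

\begin{proof}
Let $\omega=\min\{\jap v,R\}$. We test the equation with $\omega^2u$. By Lemma \ref{lem:green},
\begin{align}\label{eq:weighted}
\|\omega u\|_{\cH^1}^2+\tfrac12I_\omega=\Re(F,\omega^2u)+\int|u|^2\big(|\nabla\omega|^2+\omega E\cdot\nabla\omega\big).
\end{align}
Here $I_\omega=0$ if $\cB=\pm\cR$, and $I_\omega=\|\omega u\|_{\gamma_+}^2-\|\omega\cB u_+\|_{\gamma_-}^2$ if $\cB$ is dissipative.

For $R=1$ we have $\omega=1$ and $I_\omega\ge0$. This gives the first inequality in \eqref{eq:energy}, and hence $\|u\|_{\cH^1}\le C\|F\|$.

Next, we insert the equation into \eqref{eq:trace}. Since $\psi_0$ is real, the term with $\lambda$ drops out. Since $\psi_0$, $\nabla_v\psi_0$, and $T\psi_0$ are bounded, we obtain
\[
[u]_\gamma^2\le C\|F\|\|u\|+C\|u\|_{\cH^1}^2\le C\|F\|\|u\|.
\]
In the dissipative case, \eqref{eq:diss} and Young's inequality therefore give
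\[
I_\omega\ge c\big(\|\omega u\|_{\gamma_+}^2+\|\omega u\|_{\gamma_-}^2\big)-C\|F\|\|u\|.
\]
With $R=1$, this and \eqref{eq:weighted} prove the first inequality in \eqref{eq:energy-trace}. For general $R$, the right-hand side of \eqref{eq:weighted} is at most $C\|F\|\|\omega u\|_{\cH^1}+C\|F\|^2$. We absorb the first term and let $R\to\infty$ to get the remaining two inequalities.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:resolvent}]
Uniqueness follows from \eqref{eq:energy}. For existence, let $t\in(0,1)$, and let $u[g]$ be the solution from Lemma \ref{lem:inflow}. By \eqref{eq:inflow}, the map $g\mapsto t\cB(u[g]_+)$ is a strict contraction on $L^2(\gamma_-)$. So there is a solution $u^t$ with $u^t_-=t\cB u^t_+$. By \eqref{eq:inflow}, the family $(u^t)$ is bounded in $\cY$. If $\cB$ is dissipative, then so is $t\cB$, with the same constants, and the traces are bounded in $L^2(\gamma)$. By the continuity of the trace, any weak limit as $t\to1$ is a weak solution.

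In view of Lemma \ref{lem:energy}, it remains to show that $|\lambda|^{1/2}\|u\|\le C\|F\|$ for $|\lambda|\ge1$. For $a\in(1,2]$ we write $u_a(x,v)=u(x,av)$, and we set
\[
G=(T-i\lambda)u=F-E\cdot\nabla_vu+\Delta_vu-\tfrac14|v|^2u.
\]
Then $u_a\in\cY$ and $Tu_a=a^{-1}(i\lambda u_a+G_a)$. Moreover, $\|u_a\|_\gamma\le\|u\|_\gamma$, and $u_a$ inherits the condition $u_-=\pm\cR u_+$ from $u$. Hence \eqref{eq:parts} with $\varphi=u_a$ gives
\[
i\lambda(1-a^{-1})(u,u_a)+(G,u_a)+a^{-1}(u,G_a)=I,
\]
where $I=0$ if $\cB=\pm\cR$, and $|I|\le\|u\|_\gamma^2$ if $\cB$ is dissipative. The two terms containing $G$ are bounded by $C\|F\|\|u\|+C\|u\|_{\cH^1}^2$. By Lemma \ref{lem:energy} we deduce
\[
|\lambda|(a-1)|(u,u_a)|\le C\|F\|\|u\|.
\]
On the other hand, \eqref{eq:energy} implies
\[
\|u-u_a\|\le(a-1)\|v\cdot\nabla_vu\|\le C(a-1)\|F\|.
\]
Therefore,
\[
\|u\|^2\le|(u,u_a)|+\|u\|\|u-u_a\|\le C\Big(\frac1{|\lambda|(a-1)}+(a-1)\Big)\|F\|\|u\|.
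\]
The choice $a=1+|\lambda|^{-1/2}$ completes the proof.
\end{proof}

\section{Maximal regularity in the half-space}\label{sec:half}

In this section, the position variable is $y\in\R^n_+=\{y_n>0\}$, the velocity variable is $w\in\R^n$, and $T=w\cdot\nabla_y$. Thus $\gamma_\mp=\{y_n=0,\ \pm w_n>0\}$. We write $y^*=(y',-y_n)$ and $w^*=(w',-w_n)$, and we consider the operator
\[
L=T-i\lambda-A(y):D_w^2.
\]
Here $A$ is a real, symmetric, measurable matrix with
\begin{align}\label{eq:A}
|A-I|\le\delta,\qquad A_{nn}=1,\qquad A_{nj}=0\quad\text{for }j<n,
\end{align}
and $\delta=\delta(n)\in(0,\frac12)$ is determined in Lemma \ref{lem:whole}. We have two goals. The first is the following estimate, and the second is to convert it into regularity in $y$ (Lemma \ref{lem:transfer}).

\begin{proposition}\label{prop:max}
Let $\alpha\in\C$ with $0<|\alpha|<1$, or let $\alpha=\pm1$. Let $U\in\cY$ have bounded support in $y$, and assume that $LU\in L^2$ and $U_-=\alpha\cR U_+$. Then
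\[
\|D_w^2U\|\le C\big(\|LU\|+\|U\|\big),
\]
where $C$ depends only on $n$ and $|\alpha|$.
\end{proposition}

\subsection{Estimates without boundary}

We use the following elementary inequality. Note that it requires no boundary condition on $\partial D$.

\begin{lemma}\label{lem:uncertainty}
Let $D=\R^n$ or $D=\{w_n>0\}$. Let $\xi\in\R^n\setminus\{0\}$, $\lambda\in\R$, and $q(w)=w\cdot\xi-\lambda$. Then, for $k\in\{1,2\}$, $\ell>0$, and $f\in H^k(D)$,
\[
\|f\|_{L^2(D)}\le C(n)\Big(\ell^k\|D^kf\|_{L^2(D)}+\frac{1}{\ell|\xi|}\|qf\|_{L^2(D)}\Big).
\]
\end{lemma}

\begin{proof}
Outside the slab $S=\{|q|<\ell|\xi|\}$ we have $|f|\le|qf|/(\ell|\xi|)$. Choose $e=\pm\xi/|\xi|$ with $e_n\ge0$. If $w\in S\cap D$, then $w+2\ell e$ and $w+4\ell e$ belong to $D\setminus S$. The functions
\[
f-f(\cdot+2\ell e)\qquad\text{and}\qquad f-2f(\cdot+2\ell e)+f(\cdot+4\ell e)
\]
are bounded in $L^2(D)$ by $C\ell\|\nabla f\|$ and $C\ell^2\|D^2f\|$, respectively. The claim follows.
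\end{proof}

The next lemma is a version of the classical maximal estimate in the whole space (see \cite{Bou02}). We include a proof, since we need uniformity in $\lambda$.

\begin{lemma}\label{lem:whole}
There is $\delta=\delta(n)>0$ with the following property. If $|A-I|\le\delta$ in $\R^n$ and $U,\nabla_wU,LU\in L^2(\R^{2n})$, then $\|D_w^2U\|\le C(n)\|(L+1)U\|$.
\end{lemma}

\begin{proof}
First, let $A=I$. After a Fourier transform in $y$, the operator $L+1$ becomes $P=iq-\Delta_w+1$, with $q$ as in Lemma \ref{lem:uncertainty}. For a Schwartz function $f=f(w)$ we have $\|\nabla f\|^2+\|f\|^2\le\|Pf\|\|f\|$, and
\[
\|qf\|^2+\|(1-\Delta)f\|^2\le\|Pf\|^2+2|\xi|\|f\|\|\nabla f\|.
\]
Optimizing $\ell$ in Lemma \ref{lem:uncertainty} with $k=1$ gives
\[
|\xi|^2\|f\|^4\le C\|\nabla f\|^2\|qf\|^2\le C\|Pf\|\|f\|\|qf\|^2.
\]
Hence $|\xi|^2\|f\|^2\|\nabla f\|^2\le|\xi|^2\|f\|^3\|Pf\|\le C\|Pf\|^2\|qf\|^2$. By Young's inequality, $\|(1-\Delta)f\|\le C\|Pf\|$.

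For a Schwartz function $H$, the equation $(L+1)U=H$ has the Schwartz solution
\[
\widehat U(\xi,\eta)=\int_0^\infty\exp\Big(i\lambda t-t-\int_0^t|\eta+\tau\xi|^2\,d\tau\Big)\widehat H(\xi,\eta+t\xi)\,dt.
\]
By density, there is thus a solution operator $L^2\to L^2_yH^2_w$ whose norm depends only on $n$. If $\delta$ is small, a Neumann series gives such an operator for every $A$ with $|A-I|\le\delta$.

Finally, solutions are unique in $L^2_yH^1_w$. Indeed, cutting off and mollifying as in Lemma \ref{lem:green} gives $\Re(TU,U)=0$, so that $(L+1)U=0$ implies $U=0$.
\end{proof}

\subsection{A Hardy inequality at the grazing set}

We set
\[
\varrho=(y_n^{2/3}+w_n^2)^{1/2},\qquad\zeta=w_n/y_n^{1/3},\qquad\cA=w_n\partial_{y_n}+\partial_{w_n}^2.
\]
We first construct a strict supersolution for the adjoint problem that is homogeneous of degree $-2$.

\begin{lemma}\label{lem:weight}
Let $|\alpha|<1$ and $c_\alpha=(1-|\alpha|^2)/2$. There is a function $W=W(y_n,w_n)$, smooth in $\{y_n>0\}$ and continuous in $\{y_n\ge0\}\setminus\{0\}$, such that
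\[
-\cA W=c_\alpha\varrho^{-4},\qquad C^{-1}\varrho^{-2}\le W\le C\varrho^{-2},\qquad|\partial_{w_n}^kW|\le C\varrho^{-2-k}\quad(k=1,2).
\]
Moreover, $W(0,w_n)=\kappa W(0,-w_n)$ for $w_n>0$, where $\kappa\ge1$ and $|\alpha|^2\kappa\le1$.
\end{lemma}

\begin{proof}
Let $h(\zeta)=1+c_\alpha\int_{-\infty}^\zeta(1+t^2)^{-2}\,dt$. Then $h(-\infty)=1$ and $\kappa:=h(+\infty)=1+c_\alpha\pi/2\le2-|\alpha|^2$. In particular, $|\alpha|^2\kappa\le1$. We define
\[
W=y_n^{-2/3}\varphi(\zeta),\qquad\varphi(\zeta)=\int_\zeta^\infty e^{(\zeta^3-t^3)/9}h(t)\,dt=\int_0^\infty e^{-t(3\zeta^2+3\zeta t+t^2)/9}h(\zeta+t)\,dt.
\]
Since $\varphi'-\frac13\zeta^2\varphi=-h$, we find
\[
\cA W=y_n^{-4/3}\big(\varphi''-\tfrac13\zeta^2\varphi'-\tfrac23\zeta\varphi\big)=-y_n^{-4/3}h'(\zeta)=-c_\alpha\varrho^{-4}.
\]
The quadratic form $3\zeta^2+3\zeta t+t^2$ is positive definite, and $|h^{(k)}(\zeta)|\le C\jap\zeta^{-k}$. Differentiating the last integral therefore gives $|\varphi^{(k)}(\zeta)|\le C\jap\zeta^{-2-k}$ for $k=0,1,2$. The substitution $t\mapsto t/\zeta^2$ shows that $\zeta^2\varphi(\zeta)\to3h(\pm\infty)$ as $\zeta\to\pm\infty$. Thus $W(0,w_n)=3\kappa w_n^{-2}$ for $w_n>0$, and $W(0,w_n)=3w_n^{-2}$ for $w_n<0$. As $\varphi>0$, all claims follow.
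\end{proof}

\begin{lemma}\label{lem:hardy}
Let $|\alpha|<1$, and let $U\in\cY$ have bounded support in $y$, with $LU\in L^2$ and $U_-=\alpha\cR U_+$. Then
\[
\|\varrho^{-2}U\|+\|\varrho^{-1}\nabla_wU\|\le C(|\alpha|)\|LU\|.
\]
\end{lemma}

\begin{proof}
For $\eps>0$ let $\Psi=W/(1+\eps W)$. This is a bounded, increasing, concave function of $W$ that vanishes at $W=0$. Hence
\begin{align}\label{eq:Psi}
-\cA\Psi\ge\frac{c_\alpha\varrho^{-4}}{(1+\eps W)^2}\ge c\Psi^2,\qquad|\alpha|^2\Psi(0,w_n)\le|\alpha|^2\kappa\Psi(0,-w_n)\le\Psi(0,-w_n)
\end{align}
for $w_n>0$ in the second inequality, with $c>0$ independent of $\eps$. By Lemma \ref{lem:weight}, the functions $\partial_{w_n}\Psi$, $\partial_{w_n}^2\Psi$, and $w_n\partial_{y_n}\Psi$ are bounded for fixed $\eps$.

For $\tau>0$ the weight $\Psi(y_n+\tau,w_n)$ is Lipschitz. We test the equation with this weight times $U$, apply \eqref{eq:green}, and let $\tau\to0$. The limit is justified by dominated convergence, since $\|U\|_\gamma<\infty$ by Lemma \ref{lem:green}(ii). Using \eqref{eq:A} and the boundary condition, we arrive at
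\begin{multline*}
-\int|U|^2\cA\Psi+2\int\Psi\,A\nabla_wU\cdot\nabla_w\overline U\\
+\int_{\gamma_-}|\cR U_+|^2\big(\Psi(0,-w_n)-|\alpha|^2\Psi(0,w_n)\big)\,d\mu=2\Re(LU,\Psi U).
\end{multline*}
By \eqref{eq:Psi}, the boundary term is nonnegative, and
\[
c\|\Psi U\|^2+\|\Psi^{1/2}\nabla_wU\|^2\le2\|LU\|\|\Psi U\|.
\]
We absorb $\|\Psi U\|$, which is finite, and let $\eps\to0$.
\end{proof}

Now we are in a position to prove the maximal estimate.

\begin{proof}[Proof of Proposition \ref{prop:max}]
First, let $\alpha=\pm1$. We extend $U$ to $\{y_n<0\}$ by $\alpha U(y^*,w^*)$, and $A$ by $A(y^*)$. By \eqref{eq:A}, the operator $L$ commutes with this extension. The traces from the two sides agree, so by \eqref{eq:parts} no measure appears on $\{y_n=0\}$. Hence Lemma \ref{lem:whole} applies and gives the claim.

Now let $0<|\alpha|<1$. Choose a smooth function $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,-1]$ and $\chi=0$ on $[1,\infty)$. We define
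\[
m=\exp\big(\chi(\zeta)\log\alpha\big),\qquad V=mU,
\]
where $|\Im\log\alpha|\le\pi$. Then $|\alpha|\le|m|\le1$. Moreover, $m=\alpha$ near $\gamma_+$ and $m=1$ near $\gamma_-$. The derivatives of $m$ are supported in $\{|\zeta|\le1\}$, where $\varrho$ is comparable to $y_n^{1/3}$. Therefore,
\[
|\partial_{w_n}m|\le C\varrho^{-1},\qquad|\partial_{w_n}^2m|+|w_n\partial_{y_n}m|\le C\varrho^{-2}.
\]
We compute
\[
LV=mLU+\big(w_n\partial_{y_n}m-\partial_{w_n}^2m\big)U-2\partial_{w_n}m\,\partial_{w_n}U.
\]
By Lemma \ref{lem:hardy}, we have $\|LV\|\le C\|LU\|$ and $V\in\cY$. Furthermore, $V_-=U_-=\alpha\cR U_+=\cR V_+$. So the first case applies to $V$. Finally,
\[
|D_w^2U|\le C\big(|D_w^2V|+\varrho^{-1}|\nabla_wU|+\varrho^{-2}|U|\big),
\]
and a second application of Lemma \ref{lem:hardy} completes the proof.
\end{proof}

\subsection{Transfer of regularity}

The weighted mirror extension of \cite[Lemma 5.5]{KiWe26} is only available on one side of $\{w_n=0\}$. Thanks to Lemma \ref{lem:uncertainty}, this is enough.

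\begin{lemma}\label{lem:transfer}
Let $0<|\alpha|\le1$, and let $U\in\cY$ have bounded support in $y$, with $U_-=\alpha\cR U_+$. Set $G=(T-i\lambda)U$. Then, with $C=C(n)$,
\begin{align}
|\alpha|\|U\|_{H^{1/2}}&\le C\big(\|U\|+\|\jap w\nabla_wU\|+\|\jap w^{-1}G\|\big),\label{eq:half}\\
|\alpha|\|U\|_{H^{2/3}}&\le C\big(\|U\|+\|D_w^2U\|+\|G\|\big),\label{eq:twothirds}
\end{align}
whenever the right-hand sides are finite. The same estimates hold in $\R^{2n}$, with $|\alpha|$ replaced by $1$.
\end{lemma}

\begin{proof}
Let $D=\{w_n>0\}$. On $\R^n\times D$ we define
\[
\widetilde U(y,w)=\begin{cases}U(y,w)&\text{if }y_n>0,\\ \alpha U(y^*,w^*)&\text{if }y_n<0,\end{cases}
\]
and we define $\widetilde G$ in the same way. By the boundary condition and \eqref{eq:parts}, we have $(T-i\lambda)\widetilde U=\widetilde G$ in $\R^n\times D$. Up to the reflection and the factor $\alpha$, both $U|_{\{w_n>0\}}$ and $U|_{\{w_n<0\}}$ are restrictions of $\widetilde U$. So it suffices to estimate $\widetilde U$ in $H^s(\R^n;L^2(D))$.

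Let $f(\xi,w)$ be the Fourier transform of $\widetilde U$ in $y$. Then $iqf$ is the Fourier transform of $\widetilde G$. Lemma \ref{lem:uncertainty} with $k=2$ and $\ell=|\xi|^{-1/3}$ gives, in $L^2(D)$,
\[
|\xi|^{2/3}\|f\|\le C\big(\|D_w^2f\|+\|qf\|\big).
\]
By Plancherel's theorem, this proves \eqref{eq:twothirds}.

Next, let $\sum_{j\ge0}\chi_j^2=1$ be a dyadic partition of unity, with $\chi_j$ supported in $\{2^{j-1}\le\jap w\le2^{j+1}\}$ and $|\nabla\chi_j|\le C2^{-j}$. We apply Lemma \ref{lem:uncertainty} to $\chi_jf$, with $k=1$ and $\ell=2^j|\xi|^{-1/2}$. Squaring and summing over $j$ gives
\[
|\xi|\|f\|^2\le C\big(\|f\|^2+\|\jap w\nabla_wf\|^2+\|\jap w^{-1}qf\|^2\big),
\]
which proves \eqref{eq:half}. In $\R^{2n}$ we argue in the same way, with $D=\R^n$ and no extension.
\end{proof}

\section{Regularity in general domains}\label{sec:main}

In this section, we prove Theorem \ref{thm:spec}, and then we deduce Theorem \ref{thm:diss} from its special case $\alpha=0$.

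\subsection{Specular and partial specular reflection}

Near a point of $\partial\Omega$, let $X(y')$ be a parametrization of $\partial\Omega$ such that $DX(0)$ is an isometry. We use the coordinates
\[
x=\Xi(y):=X(y')-y_nn_{X(y')},\qquad v=D\Xi(y)w,
\]
for $y$ in a small half-ball. In these coordinates,
\begin{align}\label{eq:flatten}
\Delta_v=A(y):D_w^2,\qquad v\cdot\nabla_x=w\cdot\nabla_y+b(y,w)\cdot\nabla_w,
\end{align}
where $A=(D\Xi^TD\Xi)^{-1}$ and $b=-D\Xi^{-1}D^2\Xi[w,w]$. In particular, $|b|\le C|w|^2$. The vector $\partial_{y_n}\Xi$ is a unit vector orthogonal to the other columns of $D\Xi$. Hence the specular reflection becomes $w\mapsto w^*$, and \eqref{eq:A} holds if the half-ball is small. We extend $A$ by the identity.

Let $z$ be a function whose support in $x$ is a compact subset of such a chart, and let $Z(y,w)=z(x,v)$. After a cutoff in $v$, the change of variables preserves $\cY$ and smooth functions, so it commutes with taking traces. Since $D\Xi$ is Lipschitz and close to an orthogonal matrix, for $x=\Xi(y)$ and $\bar x=\Xi(\bar y)$ we have
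\[
\|z(x,\cdot)-z(\bar x,\cdot)\|_{L^2}\le C\|Z(y,\cdot)-Z(\bar y,\cdot)\|_{L^2}+C|y-\bar y|\,\||w|\nabla_wZ(\bar y,\cdot)\|_{L^2}.
\]
Consequently, for $s\in(0,1)$,
\begin{align}\label{eq:norms}
\|z\|_{H^s}\le C\big(\|Z\|_{H^s}+\||w|\nabla_wZ\|\big).
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
We allow all $\alpha\in\C$ with $|\alpha|<1$, as well as $\alpha=\pm1$. Proposition \ref{prop:resolvent} gives existence, uniqueness, the estimate in $\lambda$, and
\begin{align}\label{eq:known}
\|\jap v\nabla_vu\|+\|\jap v^2u\|\le C\|F\|.
\end{align}
It remains to prove
\begin{align}\label{eq:goal}
\|u\|_{H^{1/2}}+\|\jap v^{-1}D_v^2u\|+\|\jap v^{-1}u\|_{H^{2/3}}\le C\|F\|.
\end{align}

\emph{Step 1: $\alpha\ne0$.} By a partition of unity, it suffices to estimate $\eta u$, where $\eta=\eta(x)$ is a cutoff supported in a boundary chart or in $\Omega$. Consider a boundary chart. Let $U$ and $U_0$ be the functions $\jap v^{-1}\eta u$ and $\eta u$, written in the variables $(y,w)$. Both satisfy the boundary condition with the same $\alpha$. By \eqref{eq:PDE} and \eqref{eq:flatten}, at corresponding points,
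\[
|LU|+\jap w^{-1}|LU_0|\le C\big(|F|+\jap v|\nabla_vu|+\jap v|u|\big).
\]
By \eqref{eq:known}, the right-hand side has $L^2$ norm at most $C\|F\|$. So Proposition \ref{prop:max} gives $\|D_w^2U\|\le C\|F\|$. Using \eqref{eq:known} again, we obtain
\[
\|\jap v^{-1}\eta D_v^2u\|+\|\jap w^{-1}D_w^2U_0\|\le C\|F\|.
\]
Since $w\cdot\nabla_y-i\lambda=L+A:D_w^2$, it follows that
\[
\|(w\cdot\nabla_y-i\lambda)U\|+\|\jap w^{-1}(w\cdot\nabla_y-i\lambda)U_0\|\le C\|F\|.
\]
We now apply \eqref{eq:twothirds} to $U$ and \eqref{eq:half} to $U_0$. Together with \eqref{eq:known} and \eqref{eq:norms}, this gives
\[
\|\jap v^{-1}\eta u\|_{H^{2/3}}+\|\eta u\|_{H^{1/2}}\le C\|F\|.
\]
For an interior cutoff the argument is the same, with $\Xi=\mathrm{id}$ and with Lemma \ref{lem:whole} in place of Proposition \ref{prop:max}. This proves \eqref{eq:goal}, with a constant that depends on $\alpha$ only through $|\alpha|$.

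\emph{Step 2: $\alpha=0$.} Fix $\lambda$ and $F$, and denote the solution for the parameter $\alpha$ by $u^\alpha$. Let $z_0=u^0$. Given $z_k$, let $z_{k+1}$ be the solution from Lemma \ref{lem:inflow} with zero source term and in-flow $\cR(z_k)_+$. By \eqref{eq:inflow},
\[
2\|z_{k+1}\|_{\cH^1}^2+\|z_{k+1}\|_{\gamma_+}^2=\|z_k\|_{\gamma_+}^2.
\]
So $(z_k)$ is bounded in $\cY$, and by uniqueness $u^\alpha=\sum_{k\ge0}\alpha^kz_k$ for $|\alpha|<1$. In particular, $u^0$ is the mean of $u^\alpha$ over the circle $\{|\alpha|=\frac12\}$. For fixed $C$, the functions satisfying \eqref{eq:goal} form a closed convex subset of $L^2$. By Step 1 we can choose $C$, independently of $\lambda$ and $F$, so that this set contains $u^\alpha$ whenever $|\alpha|=\frac12$. Hence it contains $u^0$.
\end{proof}

\subsection{Dissipative walls}

The following transfer of regularity holds regardless of any boundary condition.

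\begin{proposition}\label{prop:third}
Let $\lambda\in\R$ and $z\in\cY$ with $\|z\|_{\gamma_-}<\infty$. Then
\[
\|\jap v^{-1}z\|_{H^{1/3}}\le C\big(\|(K-i\lambda)z\|_{\cH^{-1}}+\|z\|_{\gamma_-}\big),
\]
where $C$ depends only on $n,\Omega$, and $\|E\|_{L^\infty}$.
\end{proposition}

\begin{proof}
For $\phi\in L^2$, let $p\in\cY$ solve
\[
(K^*+i\lambda)p=\jap v^{-1}\phi,\qquad p_+=0,
\]
and set $S\phi=\jap v^{-1}p$. The map $v\mapsto-v$ turns this problem into \eqref{eq:PDE} with $\cB=0$. So \eqref{eq:spec2} shows that $S:L^2\to H^{2/3}$ is bounded, uniformly in $\lambda$. By \eqref{eq:parts}, the adjoint of $S$ is $S^*=\jap v^{-1}(K-i\lambda)^{-1}\jap v^{-1}$, where the inverse is taken with $\cB=0$. Hence $S^*:L^2\to H^{2/3}$ is uniformly bounded as well.

Let $\Lambda\ge1$ be the self-adjoint operator in $L^2$ with domain $H^{2/3}$ and $\|\Lambda f\|=\|f\|_{H^{2/3}}$. The domain of $\Lambda^{1/2}$ is the interpolation space $[L^2,H^{2/3}]_{1/2}=H^{1/3}$. We have shown that $\Lambda S$ and $S\Lambda$ are bounded in $L^2$. By the three lines theorem, so is $\Lambda^{1/2}S\Lambda^{1/2}$. The identity \eqref{eq:inflow} for $p$ now gives
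\[
2\|p\|_{\cH^1}^2+\|p\|_{\gamma_-}^2=2\Re(\phi,S\phi)\le C\|\Lambda^{-1/2}\phi\|^2.
\]
Using \eqref{eq:parts} once more, we find
\[
|(\jap v^{-1}z,\phi)|=\Big|((K-i\lambda)z,p)+\int_{\gamma_-}z\overline p\,d\mu\Big|\le C\big(\|(K-i\lambda)z\|_{\cH^{-1}}+\|z\|_{\gamma_-}\big)\|\Lambda^{-1/2}\phi\|.
\]
As $\phi\in L^2$ is arbitrary, this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diss}]
By Proposition \ref{prop:resolvent}, only the $H^{1/3}$ estimate remains. Let $z=\jap vu$. The same proposition gives $\|z\|_{\cH^1}+\|z\|_{\gamma}\le C\|F\|$. Moreover,
\[
(K-i\lambda)z=\jap vF+u\big(E\cdot\nabla\jap v-\Delta\jap v\big)-2\nabla\jap v\cdot\nabla_vu.
\]
Since $\|\jap vF\|_{\cH^{-1}}\le C\|F\|$, the right-hand side is bounded by $C\|F\|$ in $\cH^{-1}$. Thus $z\in\cY$, and Proposition \ref{prop:third} completes the proof.
\end{proof}

\section{Optimality of the exponents}\label{sec:sharp}

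In this section, we prove Theorem \ref{thm:sharp}. It suffices to consider $s<1$.

\subsection{Interior examples}
These examples are standard.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Let $\chi\in C_c^\infty(\Omega)$ and $\psi\in C_c^\infty(\R^n)$ be nonzero, and let $R$ be large. The function
\[
u=\chi(x)e^{iR^3x_1}\psi(R(v-Re_1))
\]
satisfies $\|(K-iR^4)u\|\le CR^2\|u\|$. This proves the first claim, with $\lambda=R^4$. The function $u=\chi(x)e^{iR^3x_1}\psi(Rv)$ satisfies $\|Ku\|\le CR^2\|u\|$, while $\|\jap v^{-m}u\|_{H^s}\ge cR^{3s}\|u\|$ for every fixed $m$. This proves the second claim.
\end{proof}

\subsection{Gliding particles}

The next example concentrates on fast particles that bounce along a convex part of the wall. It is built from the kinetic distance, an almost conserved quantity that is familiar from the Vlasov theory (see \cite{Guo95,CeIa23}).

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
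Let $x_0\in\partial\Omega$ be a point farthest from the origin. All principal curvatures at $x_0$ are positive. Let $d(x)=\operatorname{dist}(x,\partial\Omega)$, and for $x\in\overline\Omega$ near $x_0$ define
\[
\nu=v\cdot\nabla d(x),\qquad\varkappa=-D^2d(x)v\cdot v,\qquad\cE=\nu^2+2d\varkappa.
\]
Since $D^2d\,\nabla d=0$, we have $c(|v|^2-\nu^2)\le\varkappa\le C|v|^2$. Moreover, $Td=\nu$ and $T\nu=-\varkappa$, so that
\[
T\cE=2d\,T\varkappa=O(d|v|^3).
\]
Let $\chi$ be a cutoff equal to $1$ near $x_0$, with small support. Let $\sigma\in C_c^\infty((1,2))$ and $\eta\in C_c^\infty([0,1))$ take values in $[0,1]$, with $\sigma=1$ on $[\frac54,\frac74]$ and $\eta=1$ on $[0,\frac12]$. For large $R$ we set
\[
u(x,v)=\chi(x)\,\sigma(|v|/R)\,\eta(R^2\cE(x,v)).
\]
On the wall we have $\cE=\nu^2$, and therefore $u_-=\cR u_+$.

On the support of $u$ we have $|\nu|\le R^{-1}$, so $\varkappa\ge cR^2$ and $d\le CR^{-4}$. Hence the support has measure at most $CR^{-4}R^{-1}R^{n-1}$. Since $u=1$ on a set of comparable measure, $\|u\|^2\ge cR^{n-6}$. Furthermore, on the support,
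\[
R^2|T\cE|\le CR,\qquad R^2|\nabla_v\cE|\le CR,\qquad R^2|D_v^2\cE|\le CR^2.
\]
It follows that $|Ku|\le CR^2$ there, and so $\|Ku\|\le CR^2\|u\|$.

On the other hand, $u(x,\cdot)=0$ outside the layer $\{d\le CR^{-4}\}$. For each $x$ in the layer there is a ball of radius $R^{-4}$ that lies in $\Omega$, outside the layer, and within distance $CR^{-4}$ of $x$. The definition of the $H^s$ norm then gives $\|u\|_{H^s}\ge cR^{4s}\|u\|$. Thus
\[
\|u\|_{H^s}\ge cR^{4s-2}\|Ku\|,
\]
and we let $R\to\infty$.
\end{proof}

\subsection{Rough accommodation coefficients}

In the last example we show that any regularity beyond $H^{1/3}$ forces the Fourier coefficients of the incoming trace to decay at a polynomial rate. We then choose $\alpha$ so that they do not.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(iii)]
\emph{Step 1: construction.} Choose Cartesian coordinates such that $0\in\partial\Omega$ and $n_0=-e_n$. Let $X(y')$ be the parametrization of $\partial\Omega$ near $0$ as a graph, so that $y_1=x_1$ on the wall. We define
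\[
\alpha(x)=\frac12+\frac14\sum_{j\ge1}j^{-2}\cos(2^jx_1).
\]
This function is continuous, with values in a compact subset of $(0,1)$.

Let $\psi=\psi(y',v)\not\equiv0$ be a real smooth function with small support near $(0,e_n)$. We regard it as a function on $\gamma_-$, and we require that
\begin{align}\label{eq:noflux}
\int_{\R^n}\psi(y',v)e^{-|v|^2/4}|n_{X(y')}\cdot v|\,dv=0\quad\text{for all }y'.
\end{align}
For instance, we can take $\psi=\psi_1(y')\psi_2(v)e^{|v|^2/4}/|n_{X(y')}\cdot v|$ with $\int\psi_2=0$.

By Lemma \ref{lem:inflow} there is $z\in\cY$ with $Kz=0$ and $z_-=\alpha\psi$. Choose $\chi,\varphi\in C_c^\infty(\overline\Omega\times\R^n)$ as follows. The function $\chi$ vanishes on $\gamma_+$ and equals $1$ on $\operatorname{supp}\psi\subset\gamma_-$. The function $\varphi$ vanishes on $\gamma_-$ and equals $\cR\psi$ on $\gamma_+$. Then $u=\chi z+\varphi$ has compact support and satisfies
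\[
Ku\in L^2,\qquad u_+=\cR\psi,\qquad u_-=\alpha\psi=\alpha\cR u_+.
\]
By \eqref{eq:noflux} we have $\cN u_+=0$. So $u$ also satisfies the Maxwell condition \eqref{eq:Maxwell}. Note that $G:=Tu-\Delta_vu$ belongs to $L^2$.

\emph{Step 2: decay of the Fourier coefficients.} Suppose that $u\in H^s$ for some $s\in(\frac13,1)$. Near $(0,e_n)$ we use the coordinates $(y',\tau,v)$ defined by $x=X(y')+\tau v$, with $\tau\ge0$. As functions of $(x,v)$, they satisfy $Ty'=0$ and $T\tau=1$. On the wall, $y'$ and $\tau$ do not depend on $v$. Hence each of their $v$-derivatives is $\tau$ times a smooth function.

Let $\eta\in C_c^\infty([0,1))$ be real with $\eta(0)=1$. For large $k$ we set
\[
p_k=e^{iky_1}\psi(y',v)\eta(k^{2/3}\tau).
\]
It is supported in a set of measure at most $Ck^{-2/3}$, on which $\tau\le k^{-2/3}$. Thus $\|p_k\|\le Ck^{-1/3}$, and
\[
(-T-\Delta_v)p_k=e^{iky_1}b_k,\qquad|b_k|+|\partial_{y_1}b_k|\le C\big(k^{2/3}+k^2\tau^2+k\tau\big)\le Ck^{2/3}.
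\]
The functional $f\mapsto(f,e^{iky_1}b_k)$ therefore has norm at most $Ck^{1/3}$ on $L^2$. An integration by parts in $y_1$, which produces no boundary term, shows that its norm on $H^1(\Omega;L^2_v)$ is at most $Ck^{-2/3}$. By interpolation, its norm on $H^s$ is at most $Ck^{1/3-s}$. Now \eqref{eq:parts} gives
\begin{align}\label{eq:decay}
\Big|\int_{\gamma_-}\alpha\psi^2e^{-iky_1}\,d\mu\Big|=\big|(u,e^{iky_1}b_k)-(G,p_k)\big|\le C\big(k^{1/3-s}+k^{-1/3}\big).
\end{align}

\emph{Step 3: contradiction.} The integral in \eqref{eq:decay} equals $\int_\R\alpha(y_1)m(y_1)e^{-iky_1}\,dy_1$, where $m\in C_c^\infty(\R)$ is nonnegative and nonzero. Take $k=2^j$. The Fourier transform of $m$ decays rapidly, and $|2^j\pm2^l|\ge2^{j-1}$ for $l\ne j$. Hence the integral equals
\[
\frac1{8j^2}\int_\R m+O(2^{-j}).
\]
For large $j$ this contradicts \eqref{eq:decay}, and the proof is complete.
\end{proof}

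\end{document}
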